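# A short proof of the Wu–Zhu theorem on Wasserstein rates for the random walk $S_n\alpha$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu and Zhu found the rate at which the empirical measure of the random walk $S_n\alpha \bmod 1$ approaches the uniform measure in the $p$-Wasserstein distance. We prove their theorem in full, using no input beyond the Hausdorff–Young and Khintchine inequalities. The proof needs no smoothing, continued fractions, higher moments of exponential sums or maximal inequality. In a separate section we improve the critical upper bound to $\sqrt{(\log n)/n}$ for every finite $p$, and show that this order is attained.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$, let $\mu$ be Lebesgue measure on $\mathbb T$, and let $\|x\|$ be the distance from $x$ to $\mathbb Z$. Write $W_p$ for the $p$-Wasserstein distance associated with the metric $\|x-y\|$. It is nondecreasing in $p$.

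Let $X_1,X_2,\dots$ be i.i.d. integer-valued random variables with characteristic function $\varphi$, and put $S_j=X_1+\dots+X_j$, with $S_0=0$. For an irrational $\alpha$, let
$$\mu_n=\frac1n\sum_{j=1}^n\delta_{S_j\alpha \bmod 1}.$$
We take $n\ge2$, since $W_p(\mu_1,\mu)$ is just a positive constant. Constants, including those implied by $\ll$, $\gg$ and $\asymp$, depend only on $p$, $\alpha$ and the law of $X_1$.

**Theorem A** (Wu and Zhu [8, Theorem 1.4]). *Suppose that, for some $0<\beta\le 2$ and $\gamma\ge1$,*

*(i) $|1-\varphi(x)|\asymp|x|^\beta$ in a neighbourhood of $0$;*

*(ii) $0<\liminf_{q\to\infty}q^\gamma\|q\alpha\|<\infty$.*

*Let $1\le p<\infty$.*

1. *If $\beta\gamma<2$ and $X_1$ is non-constant, then $\mathbb E W_p(\mu_n,\mu)\asymp n^{-1/2}$.*
2. *If $\beta\gamma=2$ and $X_1$ is non-constant, then*
$$n^{-1/2}\ll\mathbb E W_p(\mu_n,\mu)\ll n^{-1/2}(\log n)^{1-1/\max(p,2)}.$$
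3. *If $\beta\gamma>2$, then $0<\limsup_{n\to\infty}n^{1/(\beta\gamma)}\,\mathbb E W_p(\mu_n,\mu)<\infty$.*

### Previous work

Berkes and Borda [2] discovered the transition at $\beta\gamma=2$ in the almost sure order of the discrepancy. Theorem A is its counterpart for $W_p$, and the proof in [8] is the only one I know.

Wu and Zhu also closed the gap in case 2 when $X_1$ is centred with finite positive variance, $\alpha$ is badly approximable, and $p\le2$. The order is then $\sqrt{(\log n)/n}$ [8, Theorem 1.5]. For such steps and quadratic irrational $\alpha$, Borda [4] found the exact asymptotics of the mean and variance of $W_2^2(\mu_n,\mu)$.

### What is new

The main contribution is the proof of Theorem A in Section 2. Like [8], it starts from Graham's bound for $W_p$ [5], the Hausdorff–Young inequality and a second moment computation. Graham's bound and the second moment are reproved here. The remaining parts of [8] are replaced as follows.

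| Part | Proof in [8] | Proof here |
|---|---|---|
| Arithmetic | Continued fractions, with a three-way split by residue class (§3.3) | The triangle inequality for the distance to $\mathbb Z$ |
| Upper bounds | Heat smoothing, dyadic series estimates, choice of a smoothing time (§§3.1, 3.2, 4.1) | One integral of a power |
| Lower bound $n^{-1/(\beta\gamma)}$ | A maximal estimate for the walk from [2], and two lemmas on gaps in the support (§5.2) | The mean of one Fourier coefficient |
| Lower bound $n^{-1/2}$ | Fourth moments of random exponential sums, quoted from [3] (§5.1) | Swapping adjacent steps |

The key observation is that the frequencies at which the walk mixes slowly are far apart *as integers*. Spacing arguments are classical in Diophantine approximation. In particular, Borda [4, §3.1] proves estimate (7) below for badly approximable $\alpha$ by spacing the points $m\alpha$ on the circle. Spacing the integers $m$ instead gives the right exponent for every $\gamma$.

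Section 3, which is not needed for Theorem A, extends the theorem to arbitrary random walks on $\mathbb T$ and proves the following improvement.

**Theorem B.** *Let $1\le p<\infty$.*

*(a) If (i) and (ii) hold with $\beta\gamma=2$, then $\mathbb E W_p(\mu_n,\mu)\ll\sqrt{(\log n)/n}$.*

*(b) If $\mathbb EX_1=0$, $0<\mathbb EX_1^2<\infty$ and $\inf_{q\ge1}q\|q\alpha\|>0$, then $\mathbb E W_p(\mu_n,\mu)\asymp\sqrt{(\log n)/n}$.*

For $p\le2$ both statements are in [8]. For $p>2$ they appear to be new.

### Two textbook inequalities

Write $e(x)=e^{2\pi ix}$ and $\hat\nu(m)=\int e(-mx)\,d\nu(x)$, and similarly for functions.

*Hausdorff–Young* [9, Chapter XII]. If $2\le p<\infty$, $r=p/(p-1)$ and $f\in L^1(\mathbb T)$, then
$$\|f\|_p^r\le\sum_{m\in\mathbb Z}|\hat f(m)|^r.$$

*Khintchine.* If $R=\sum_{k\le N}\varepsilon_kv_k$, where the $\varepsilon_k$ are independent fair signs and $v_k\in\mathbb C$, then
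$$\mathbb E|R|\ge\Big(\frac13\sum_{k\le N}|v_k|^2\Big)^{1/2}.$$
This follows from $\mathbb E|R|^4\le3(\mathbb E|R|^2)^2$ and Hölder's inequality in the form
$$(\mathbb E|R|^2)^3\le(\mathbb E|R|)^2\,\mathbb E|R|^4. \tag{1}$$

## 2. Proof of Theorem A

Put
$$\theta=\beta\gamma,\qquad \lambda_m=\mathbb E\,e(mX_1\alpha),\qquad \Delta_m=|1-\lambda_m|,$$
and abbreviate $W_p(\mu_n,\mu)$ to $W_p$. By monotonicity in $p$, it suffices to prove the upper bounds for $p\ge2$ and the lower bounds for $W_1$. Fix $p\ge 2$ and let $r=p/(p-1)\in(1,2]$.

### Step 1. From transport to Fourier coefficients

We claim that
$$W_1\ge\frac{|\hat\mu_n(q)|}{2\pi q}\quad(q\ge1),\qquad\qquad W_p^r\le\sum_{m\ge1}\frac{|\hat\mu_n(m)|^r}{m^r}. \tag{2}$$
The first inequality holds because $e(-qx)$ is $2\pi q$-Lipschitz and has mean zero.

For the second, let $F(x)=\mu_n([0,x])-x+b$ on $[0,1)$, with $b$ chosen so that $\int F=0$, and extend $F$ periodically. List the atoms of $\mu_n$ with multiplicity as $0\le x_1\le\dots\le x_n<1$. Put $x_{n+1}=x_1+1$ and $u_k=b+k/n$, so that $F(x)=u_k-x$ on $(x_k,x_{k+1})$.

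Transport $\mu$ to $\mu_n$ by sending the arc $[u_{k-1},u_k)$ to $x_k$. If $G$ is a primitive of $|t|^p$, this gives
$$
\begin{aligned}
W_p^p&\le\sum_{k=1}^n\big[G(u_k-x_k)-G(u_{k-1}-x_k)\big]\\
&=\sum_{k=1}^n\big[G(u_k-x_k)-G(u_k-x_{k+1})\big]=\|F\|_p^p ,
\end{aligned}\tag{3}
$$
where the shift of index uses $u_0-x_1=u_n-x_{n+1}$. Since $F'=\mu_n-\mu$ as distributions, $\hat F(m)=\hat\mu_n(m)/(2\pi im)$ for $m\ne0$. Hausdorff–Young now gives (2).

### Step 2. Slow frequencies are far apart

By (i), $X_1$ is not almost surely zero. Let $d$ be the greatest common divisor of its support. The function $x\mapsto|1-\varphi(2\pi x/d)|$ is continuous and $1$-periodic. It vanishes only when $xX_1/d\in\mathbb Z$ almost surely, that is, when $x\in\mathbb Z$. By (i) it is therefore $\asymp\|x\|^\beta$ on all of $\mathbb R$. Hence
$$\Delta_m\asymp\|md\alpha\|^\beta .$$

Since $\|qd\alpha\|\le d\|q\alpha\|$, the upper bound in (ii) gives a constant $K$ such that
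$$\Delta_q\le Kq^{-\theta}\quad\text{for infinitely many }q. \tag{4}$$
For $m>k\ge0$, the lower bound in (ii) and the irrationality of $\alpha$ give
$$\|md\alpha\|+\|kd\alpha\|\ge\|(m-k)d\alpha\|\gg(m-k)^{-\gamma}.$$
Consequently
$$\Delta_m+\Delta_k\gg(m-k)^{-\theta}\qquad(m>k\ge0). \tag{5}$$

For $t>0$, list the integers $m\ge0$ with $\Delta_m\le t$ as $0=m_0<m_1<m_2<\cdots$. By (5), consecutive terms differ by $\gg t^{-1/\theta}$. Thus
$$m_j\gg j\,t^{-1/\theta}. \tag{6}$$
Since $\sum j^{-r}<\infty$, we obtain
$$\sum_{m\ge1:\ \Delta_m\le t}m^{-r}\ll\min\{1,t^{r/\theta}\}. \tag{7}$$

### Step 3. The three upper bounds

For $m\ge1$ let $a_m=(\mathbb E|\hat\mu_n(m)|^2)^{1/2}$, so that $a_m\le1$. We have $\mathbb E\,e(m(S_j-S_k)\alpha)=\lambda_m^{j-k}$ for $k\le j$. Expanding the square and summing geometric series gives
$$a_m^2=\frac2{n^2}\operatorname{Re}\sum_{j=1}^n\frac{1-\lambda_m^j}{1-\lambda_m}-\frac1n\le\frac4{n\Delta_m}. \tag{8}$$
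So $a_m>s$ implies $\Delta_m\le4/(ns^2)$. By Jensen's inequality, (2) and (7),
$$
\begin{aligned}
(\mathbb EW_p)^r\le\sum_{m\ge1}\frac{a_m^r}{m^r}
&=\int_0^1rs^{r-1}\sum_{m\ge1:\ a_m>s}m^{-r}\,ds\\
&\ll\int_0^1s^{r-1}\min\{1,(ns^2)^{-r/\theta}\}\,ds\\
&=n^{-r/2}\Big(\frac1r+\int_1^{\sqrt n}u^{r(1-2/\theta)}\,\frac{du}u\Big).
\end{aligned}
$$
The last integral is $O(1)$ if $\theta<2$, equals $\frac12\log n$ if $\theta=2$, and is $O(n^{r/2-r/\theta})$ if $\theta>2$. Taking $r$-th roots, with $1/r=1-1/p$, gives all three upper bounds.

### Step 4. The lower bound in case 3

Take a large $q$ satisfying (4), and let $n=\lfloor q^\theta/(2K)\rfloor$. For $j\le n$ we have $|1-\lambda_q^j|\le j\Delta_q\le\frac12$. Therefore
$$\mathbb E|\hat\mu_n(q)|\ge\Big|\frac1n\sum_{j=1}^n\lambda_q^j\Big|\ge\frac12 .$$
By (2), $\mathbb EW_1\ge1/(4\pi q)\gg n^{-1/\theta}$. This holds for infinitely many $n$.

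### Step 5. The lower bound in cases 1 and 2

Let $T=\sum_{j=1}^ne(S_j\alpha)$ and $N=\lfloor n/2\rfloor$. Take independent fair signs $\varepsilon_1,\dots,\varepsilon_N$, independent of the walk, and swap the steps $X_{2k-1}$ and $X_{2k}$ whenever $\varepsilon_k=-1$.

This preserves the law of the walk, and the $k$-th swap changes only the position at time $2k-1$. Hence $T$ has the same law as $w+R$, where $w$ depends only on the $X_j$ and
$$R=\sum_{k=1}^N\varepsilon_kv_k,\qquad v_k=\tfrac12\,e(S_{2k-2}\alpha)\big(e(X_{2k-1}\alpha)-e(X_{2k}\alpha)\big).$$
Also $w-R$ has the same law as $w+R$, so the triangle inequality gives $\mathbb E|T|\ge\mathbb E|R|$. Apply Khintchine's inequality conditionally on the $X_j$, and then Cauchy–Schwarz:
$$\mathbb E|T|\ge\mathbb E\Big(\frac13\sum_{k=1}^N|v_k|^2\Big)^{1/2}\ge\frac1{\sqrt{3N}}\sum_{k=1}^N\mathbb E|v_k|=\sqrt{\frac N3}\;\mathbb E|v_1| .$$
Here $\mathbb E|v_1|>0$, because $X_1$ is non-constant and $\alpha$ is irrational. By (2) with $q=1$,
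$$\mathbb EW_1\ge\frac{\mathbb E|T|}{2\pi n}\gg n^{-1/2}.$$
This completes the proof of Theorem A. ∎

## 3. Complements

### 3.1. Proof of Theorem B(a)

We may again assume $p\ge2$. We apply Hausdorff–Young to each dyadic block of frequencies separately, a refinement that goes back to Kellogg [7]. For $k\ge0$ let
$$F_k(x)=\sum_{2^k\le|m|<2^{k+1}}\hat F(m)e(mx).$$
Since $F$ has mean zero, the Littlewood–Paley inequality [9, Chapter XV] states that $\|F\|_p\ll\|(\sum_k|F_k|^2)^{1/2}\|_p$. By the triangle inequality in $L^{p/2}$,
$$\|F\|_p^2\ll\sum_{k\ge0}\|F_k\|_p^2 .$$

Put $M=2^k$. Hausdorff–Young and the triangle inequality in $L^{2/r}(\mathbb P)$ give
$$\mathbb E\|F_k\|_p^2\le M^{-2}\Big(\sum_{M\le m<2M}a_m^r\Big)^{2/r}. \tag{9}$$
We bound the right side in two ways. Since $a_m\le1$, it is at most $M^{-2/p}$.

Next, let $t_j$ be the $j$-th smallest of the numbers $\Delta_m$, $M\le m<2M$. At least $j$ positive integers below $2M$ satisfy $\Delta_m\le t_j$. So (6) with $\theta=2$ gives $t_j^{-1/2}\ll M/j$. By (8), the right side of (9) is
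$$\ll M^{-2}\Big(\sum_{j\ge1}\Big(\frac{M}{j\sqrt n}\Big)^r\Big)^{2/r}\ll\frac1n .$$
Summing over the blocks,
$$\mathbb E\|F\|_p^2\ll\sum_{k\ge0}\min\{n^{-1},2^{-2k/p}\}\ll\frac{\log n}n. \tag{10}$$
Together with (3), this proves (a). ∎

### 3.2. Proof of Theorem B(b)

By Taylor's formula and Dirichlet's approximation theorem, (i) and (ii) hold with $\beta=2$ and $\gamma=1$. So (a) gives the upper bound. It remains to bound $\mathbb EW_1$ from below. Since $W_1>0$ always, we may assume that $n$ is large.

*Choice of frequencies* (as in [4, §3.1]). For every $H\ge1$, Dirichlet's theorem gives $1\le q\le H$ with $\|q\alpha\|\le1/H$. Since $\alpha$ is badly approximable, $q\gg H$. Hence the set
$$Q=\{q\in\mathbb N:\ n^{1/8}\le q\le n^{1/4},\ q\|q\alpha\|\le1\}$$
has $\gg\log n$ elements.

*One frequency.* Fix $q\in Q$, and write $\lambda=\lambda_q$ and $\sigma^2=1-|\lambda|^2$. From $\varphi(x)=1-\frac12x^2\,\mathbb EX_1^2+o(x^2)$ we get, uniformly in $q\in Q$,
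$$\sigma^2\asymp\Delta_q\asymp\|q\alpha\|^2\asymp q^{-2}.$$
In particular $n\sigma^2\gg\sqrt n$.

We use the standard martingale decomposition of Gordin [6]. Put $z_j=e(qS_j\alpha)$ and
$$D_j=z_j-\lambda z_{j-1}=z_{j-1}\big(e(qX_j\alpha)-\lambda\big).$$
These are martingale differences. Their moduli are i.i.d., are at most $2$, and have second moment $\sigma^2$. Their sum is
$$U=\sum_{j=1}^nD_j=(1-\lambda)\sum_{j=1}^nz_j+\lambda(z_n-1).$$
We have $\mathbb E|U|^2=n\sigma^2$. Burkholder's square function inequality for martingales gives
$$\mathbb E|U|^4\ll\mathbb E\Big(\sum_{j=1}^n|D_j|^2\Big)^2\le n^2\sigma^4+4n\sigma^2\ll n^2\sigma^4 .$$
By (1), applied to $U$, we get $\mathbb E|U|\gg\sigma\sqrt n\gg n^{1/4}$. For large $n$ it follows that
$$\mathbb E|\hat F(q)|=\frac{\mathbb E\big|\sum_{j=1}^n z_j\big|}{2\pi qn}\ge\frac{\mathbb E|U|-2}{2\pi qn\Delta_q}\gg\frac1{\sqrt n}.$$

*Conclusion.* By Parseval's identity and Jensen's inequality,
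$$\mathbb E\|F\|_2\ge\Big(\sum_{q\in Q}\big(\mathbb E|\hat F(q)|\big)^2\Big)^{1/2}\gg\sqrt{\frac{\log n}n}.$$
Hölder's inequality gives $\mathbb E\|F\|_2\le(\mathbb E\|F\|_1)^{1/3}(\mathbb E\|F\|_4)^{2/3}$. By (10) with $p=4$, it follows that $\mathbb E\|F\|_1\gg\sqrt{(\log n)/n}$.

Finally, let $f$ be a primitive of $\operatorname{sgn}F-\int\operatorname{sgn}F$. It is periodic and $2$-Lipschitz. Since $\int F=0$,
$$\|F\|_1=\int f'F\,d\mu=-\int f\,d(\mu_n-\mu)\le2W_1 .$$
This proves (b). ∎

### 3.3. Arbitrary random walks on the circle

**Proposition.** *Let $Y_1,Y_2,\dots$ be i.i.d. in $\mathbb T$, and let $\mu_n$ be the empirical measure of their first $n$ partial sums. Put $\Delta_m=|1-\mathbb E\,e(mY_1)|$. If*
$$0<\liminf_{m\to\infty}m^\theta\Delta_m<\infty$$
*for some $\theta>0$, then the conclusions of Theorems A and B(a) hold with $\theta$ in place of $\beta\gamma$ and $Y_1$ in place of $X_1$.*

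*Proof.* With $Y_j$ in place of $X_j\alpha$, those proofs use only (4), (5) and, in Step 5, that $Y_1$ is non-constant. Property (4) is assumed.

No $\Delta_m$ with $m\ge1$ vanishes, since otherwise $\Delta_{km}=0$ for all $k$. Hence $\Delta_m\gg m^{-\theta}$ for all $m\ge1$. So (5) follows from
$$\Delta_{m-k}\le2(\Delta_m+\Delta_k),$$
a classical property of negative definite functions [1, §7]. To check it, put $u=e(mY_1)$ and $v=e(-kY_1)$, and take expectations in
$$1-uv=(1-u)+(1-v)-(1-u)(1-v).$$
We have $\mathbb E|1-u|^2=2\operatorname{Re}\mathbb E(1-u)\le2\Delta_m$, and likewise $\mathbb E|1-v|^2\le2\Delta_k$. The product term therefore contributes at most $\Delta_m+\Delta_k$. ∎
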